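\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\cu}[1]{{\cup}_{#1}}
\newcommand{\ca}[1]{{\cap}_{#1}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}

\title{On the botany of Khovanov homology for closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

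\begin{document}

\begin{abstract}
We consider two finiteness questions about the Jones polynomial and its categorification: $(1)$ Can infinitely many knots of bounded braid index share the invariant? $(2)$ Can knots of arbitrarily large genus share it? A single family shows that both answers are yes. It consists of prime knots, all closures of $5$-braids, that have isomorphic integral Khovanov homology and Alexander polynomials of unbounded degree. Infinitely many of them are linearly independent in the concordance group. The family comes from a general theorem: if two bands are attached to the two-component unlink, and each one alone produces the unknot, then twists can be moved from one band to the other without changing Khovanov homology. We also show that on four strands, Khovanov homology leaves only finitely many possibilities for the Alexander polynomial.
\end{abstract}

\maketitle

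\section{Introduction}

The Jones polynomial $V_K(t)$ was discovered through the study of closed braids \cite{Jones}. It soon became clear that it does not determine a knot, even up to finite ambiguity.

\begin{prop}[Kanenobu \cite{Kanenobu}]\label{prop:Kanenobu}
There are infinitely many distinct knots with the same Jones polynomial.
\end{prop}

\noindent On few strands the situation is better. Birman found distinct closed $3$-braids with equal Jones polynomials \cite{Birman}, but such coincidences are always finite.

\begin{prop}[Stoimenow \cite{Stoimenow}]\label{prop:Stoimenow}
Only finitely many closed $3$-braids have a given Jones polynomial.
\end{prop}

Kanenobu's knots do not obstruct an extension of Proposition \ref{prop:Stoimenow} to more strands. They have bounded genus, and by work of Birman and Menasco only finitely many knots have a given genus and braid index (\cite{BM}; see \cite{Ito} for a quantitative form). Their braid indices therefore tend to infinity. The same applies to every infinite family of knots with a common Jones polynomial of which we are aware. These families arise by twisting pairs of oppositely oriented strands, an operation that keeps the genus bounded.

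Khovanov homology $\Kh(K)$ is a bigraded abelian group from which $V_K(t)$ can be recovered \cite{Khovanov}. It detects the unknot \cite{KM}, although Proposition \ref{prop:Kanenobu} remains true for it \cite{Watson}. Two questions therefore arise, for either invariant.

\begin{named}{Braid Index Question}
Given $b$, are there only finitely many knots of braid index at most $b$ with a prescribed Jones polynomial, or at least with prescribed Khovanov homology?
\end{named}

\begin{named}{Genus Question}
Can the genus of a knot be bounded above in terms of its Jones polynomial, or at least in terms of its Khovanov homology?
\end{named}

For knot Floer homology both answers are yes, because that theory detects the genus \cite{OS}. We show that for the Jones polynomial and Khovanov homology both answers are no. To our knowledge, neither question was previously settled for either invariant.

\subsection{A family of closed braids}
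In the braid group $B_6$, put
\[ X=\sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1}\,\sigma_4\sigma_3\sigma_5\sigma_4 . \]
Throughout, $z=t^{1/2}-t^{-1/2}$.

\begin{thm}\label{thm:family}
For $n\ge 0$, let $K_n$ be the closure of $\sigma_1^{\,n-1}X\sigma_1^{-n-2}X$. Then
\begin{itemize}
\item[(i)] $\Kh(K_m)\cong \Kh(K_n)$ for all $m,n$;
\item[(ii)] each $K_n$ is a prime knot and is the closure of a $5$-braid; and
\item[(iii)] the Alexander polynomial of $K_n$ is
\[ \Delta_{K_n}(t)=1-z^4+(-1)^n z^3\big(t^{\,n+1/2}-t^{-n-1/2}\big). \]
\end{itemize}
In particular, the $K_n$ are pairwise distinct, and $K_n$ has genus at least $n+2$ for $n\ge1$.
\end{thm}

Here and below, $\Kh$ may be taken to be reduced or unreduced, with any coefficients. The growth of the genus persists under concordance.

\begin{cor}\label{cor:concordance}
Every knot topologically concordant to $K_n$ has genus at least $\lfloor (2n+1)/3\rfloor$. Moreover, infinitely many of the $K_n$ are linearly independent in the topological concordance group.
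\end{cor}

A family with the same Khovanov homology and infinitely many Alexander polynomials needs five strands. This follows by combining standard inequalities.

\begin{thm}\label{thm:four}
The knots of braid index at most $4$ with prescribed Khovanov homology have only finitely many HOMFLY polynomials, and hence only finitely many Alexander polynomials. Consequently, all but finitely many $K_n$ have braid index exactly $5$.
\end{thm}

The Braid Index Question thus has a positive answer for $b\le3$ and a negative answer for $b\ge5$. We do not decide the case $b=4$; see Section \ref{sec:questions}.

\subsection{Twisting two bands}
Our method comes from Hedden and Watson's work on the botany of knot Floer homology \cite[Section 3]{HW}. They twist a band joining the components of the two-component unlink. Cutting the band leaves a trivial link, however the band is embedded, so the skein triangle that governs the twisting has a very small third term. In Khovanov homology, they then determine the unknown maps in the triangle from the Lee--Turner canceling differential. The resulting knots share their Floer homology and are told apart by Khovanov homology. We apply this argument to two bands at once, and the two theories exchange roles.

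Let $b_1$ and $b_2$ be disjoint bands, each joining the two components of the unlink. Call $(b_1,b_2)$ an \emph{unknotted pair} if the band sum along $b_1$ alone is the unknot, and likewise for $b_2$. Let $L(p,q)$ be the result of surgery along both bands, after $p$ half twists are added to $b_1$ and $q$ half twists to $b_2$. It has one or two components according to the parity of $p+q$. Orient it so that both edges of $b_1$ run from the first component of the unlink to the second, and both edges of $b_2$ run back. The twisted strands are then \emph{parallel}, which allows the genus to grow.

\begin{thm}\label{thm:bands}
For any unknotted pair of bands, $\Kh(L(p,q))$ depends only on $p+q$.
\end{thm}

The closest precedent is the cancellation between two regions of oppositely oriented strands in Kanenobu's knots. Watson categorified it \cite{Watson}, and it was later extended to other theories \cite{GW,Lobb}. For the Jones polynomial, Traczyk found infinite families of closed $3$-braids whose Kauffman brackets agree up to units \cite{Traczyk}, and Eliahou, Kauffman and Thistlethwaite found infinitely many links with the polynomial of an unlink \cite{EKT}. Our hypothesis also has an antecedent. In the branched double cover of the unlink, the cores of an unknotted pair lift to two curves in $S^1\times S^2$, each isotopic to $S^1\times\{\mathrm{pt}\}$. This is the configuration behind the dualizable patterns of \cite{Brakes,GM,MP}.

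\subsection{Organization}
Section \ref{sec:back} collects the facts we need about Khovanov complexes of tangles. In Section \ref{sec:bands} we prove Theorem \ref{thm:bands} by showing that two skein triangles are isomorphic. Section \ref{sec:family} finds an unknotted pair in the braids of Theorem \ref{thm:family}, computes their Alexander polynomials, and deduces Corollary \ref{cor:concordance}. Theorem \ref{thm:four} is proved in Section \ref{sec:four}, and Section \ref{sec:questions} records what is left open.

\section{Khovanov complexes of tangles}\label{sec:back}

We use Bar-Natan's theory for tangles \cite{BN}, with dotted cobordisms for the Frobenius algebra
\[ A=\Z[H][x]/(x^2-Hx) \]
over $\Z[H]$; see also \cite{KhFrob}. Both $x$ and $H$ lower the quantum grading by two. Thus the part of $A$ in the top quantum grading is $\Z\cdot 1$. If $a$ and $b$ are crossingless tangles in a disk with the same ends, then up to a grading shift $\Hom(a,b)$ is a tensor product of copies of $A$, one for each circle formed by gluing $a$ to $b$.

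For a tangle diagram $T$, let $\br{T}$ be the complex given by its cube of resolutions, with no overall shift. Write $[i]$ and $\{j\}$ for homological and quantum shifts. These complexes, and homotopy equivalences between them, are compatible with planar gluing.

\begin{named}{Invariance}[\cite{BN}]
If $T$ is oriented and has $n_+$ positive and $n_-$ negative crossings, then the homotopy type of $\br{T}[-n_-]\{n_+-2n_-\}$ depends only on the isotopy class of $T$ rel boundary.
\end{named}

Suppose that $T$ has $N$ crossings and is isotopic rel boundary to a crossingless tangle $E$. Choosing an orientation and putting $k=n_-$, we obtain
\begin{equation}\label{eq:shift}
\br{T}\simeq \br{E}[k]\{3k-N\}.
\end{equation}

Let $1$, $\sigma$ and $e$ denote the trivial $2$-braid, the positive generator of $B_2$, and the crossingless tangle consisting of a cap followed by a cup. The next statement is immediate from the definition of the cube.

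\begin{named}{Skein Triangle}
Suppose that $T_\sigma$, $T_1$ and $T_e$ agree outside a disk, where they are $\sigma$, $1$ and $e$. Then $\br{T_\sigma}$ is the mapping cone of the saddle map $\br{T_1}\to\br{T_e}\{1\}$, a chain map of bidegree $(0,0)$.
\end{named}

For a link, setting $H=0$ in the normalized complex gives Khovanov homology. Setting $H=1$ gives the canceling differential.

\begin{named}{Canceling Differential}[\cite{Lee,Turner,MTV}]
Over any field, the complex of an $\ell$-component link specialized at $H=1$ has homology of dimension $2^\ell$.
\end{named}

We need one fact from $3$-manifold topology in the next section.

\begin{named}{Trivial Bands}[Scharlemann \cite{Scharlemann}]
If a band sum of the two-component unlink is unknotted, then some splitting sphere for the unlink meets the band in a single transverse arc.
\end{named}

\section{Proof of Theorem \ref{thm:bands}}\label{sec:bands}

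Fix an unknotted pair. Choose a diagram of $L(0,0)$ on $S^2$ in which a short piece of each band appears as the tangle $1$ inside a small box. For $2$-strand tangles $R$ and $S$, let $D(R,S)$ be the diagram with $R$ in the first box and $S$ in the second. Then $L(p,q)=D(\sigma^p,\sigma^q)$. Placing $e$ in a box cuts the band, whose two halves can be retracted. Hence $D(e,e)$ is the unlink, and $D(1,e)$ and $D(e,1)$ are unknots.

Let $T(R)$ be the part of $D(R,S)$ outside the second box. It is a four-ended tangle diagram in a disk. Two of its ends enter the box and two leave it. Let $E$ be the crossingless tangle in this disk that joins the entering ends to each other and the leaving ends to each other.

Fix $p$ and write $T=T(\sigma^p)$. Let $T{\cap}$ be the two-ended tangle obtained by capping off the entering ends of $T$. Let $Te$ and $T\sigma$ be obtained by attaching $e$ and $\sigma$ at those ends. Put
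\[ T^1=T(\sigma^pe),\qquad T^2=Te . \]
So $T^i$ is the result of cutting $b_i$. The saddle maps
\[ f_i\colon \br{T}\to\br{T^i}\{1\}\qquad (i=1,2) \]
have mapping cones $\br{T(\sigma^p\sigma)}$ and $\br{T\sigma}$, respectively. We will show that the two maps agree up to an equivalence of their targets.

\begin{lemma}\label{lem:trivial}
The tangle $T{\cap}$ is an unknotted arc. Both $T^1$ and $T^2$ are isotopic to $E$ rel boundary.
\end{lemma}

\begin{proof}
By Scharlemann's theorem, a splitting sphere for the unlink meets $b_1$ in one arc. Twists in $b_1$ can therefore be undone when $b_2$ is absent, and $D(\sigma^p,e)$ is the unknot. This knot is the closure of $T{\cap}$, which is consequently an unknotted arc. The tangle $T^2$ is $T{\cap}$ together with a crossingless cup, so it is isotopic to $E$.

The twists in $T^1$ are removed by Reidemeister I moves, leaving $T(e)$. Apply Scharlemann's theorem to $b_2$, and slide the resulting sphere along $b_2$ until it meets the band inside the second box. We may then assume that it meets the ball over this box in the standard disk separating the entering ends from the leaving ends. The remainder of the sphere is a disk that splits $T(e)$ into two one-strand tangles. Their closures are the components of the unlink, so both are unknotted. Hence $T(e)$ is isotopic to $E$ rel boundary.
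\end{proof}

The two spheres in this proof are generally different, and the sphere for one band may meet the other band many times. This is why the links $L(p,q)$ with fixed $p+q$ need not be isotopic.

\begin{lemma}\label{lem:hom}
The homology of $\Hom(\br{T},\br{T^2}\{1\})$ is supported in homological degree $0$. Its part of bidegree $(0,0)$ is infinite cyclic and is generated by $f_2$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be crossingless tangles with four and two ends, respectively. Gluing $a$ to $b{\cup}$ produces the same circles as gluing $a{\cap}$ to $b$. This gives the usual adjunction $\Hom(a,b{\cup})\cong\Hom(a{\cap},b)$, which is natural in $a$ and $b$ and homogeneous of a fixed quantum degree. When $b=a{\cap}$, it carries the saddle $a\to ae$ to the identity. Applying it to the cube of resolutions of $T$ gives an isomorphism of complexes
\[ \Hom(\br{T},\br{T^2}\{1\})\cong \Hom(\br{T{\cap}},\br{T{\cap}}). \]
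It sends $f_2$ to the identity, and so preserves the bigrading. By Lemma \ref{lem:trivial} and \eqref{eq:shift}, $\br{T{\cap}}$ is equivalent to a shifted crossingless arc. The homology on the right is therefore $A$, supported in homological degree $0$, with the identity corresponding to $1$. The part of $A$ in the degree of $1$ is $\Z\cdot1$.
\end{proof}

We have no comparable description of $f_1$. As in \cite{HW}, the canceling differential supplies what is missing.

\begin{lemma}\label{lem:nonzero}
For every field $\F$, the map $f_1\otimes\F$ is not null-homotopic.
\end{lemma}

\begin{proof}
Otherwise, over $\F$ and up to shifts,
\[ \br{T(\sigma^p\sigma)}\simeq\br{T}\oplus\br{T^1}. \]
Choose $q$ so that $L(p,q)$ has two components. Then $L(p+1,q)$ is a knot. Fill the second box with $\sigma^q$, set $H=1$, and take homology. The left side has dimension $2$, whereas the first summand on the right already has dimension $4$.
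\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bands}]
The diagrams $T^1$ and $T^2$ have equally many crossings. By Lemma \ref{lem:trivial} and \eqref{eq:shift}, there are an integer $j$ and a homotopy equivalence
\[ \phi\colon\br{T^1}\{1\}\to\br{T^2}\{1\} \]
of bidegree $(j,3j)$. The composite $\phi f_1$ is not null-homotopic, by Lemma \ref{lem:nonzero}. Lemma \ref{lem:hom} then forces $j=0$, and shows that $\phi f_1\simeq m f_2$ for some $m\in\Z$. No prime divides $m$, again by Lemma \ref{lem:nonzero}. So $m=\pm1$, and the two mapping cones are equivalent:
\[ \br{T(\sigma^p\sigma)}\simeq\br{T\sigma}. \]
This equivalence preserves both gradings. Filling the second box with $\sigma^q$ gives
\[ \br{D(\sigma^p\sigma,\sigma^q)}\simeq\br{D(\sigma^p,\sigma\sigma^q)}. \]
Each of these oriented diagrams is obtained from $D(\sigma^p,\sigma^q)$ by inserting one positive crossing, so they have the same normalizing shifts. Thus $\Kh(L(p+1,q))\cong\Kh(L(p,q+1))$ for all $p$ and $q$. For the reduced theory, place the basepoint inside the second box.
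\end{proof}

\section{Proof of Theorem \ref{thm:family}}\label{sec:family}

Braids and tangles are read from left to right. Write $X=\pi c$, where
\[ \pi=\sigma_2\sigma_1\sigma_3^{-1}\sigma_2^{-1},\qquad c=\sigma_4\sigma_3\sigma_5\sigma_4 . \]
Group the six strands into three adjacent pairs. In $\pi$, the first pair passes \emph{through} the second, over one of its strands and under the other. In $c$, the second pair passes over the third. For $2$-strand tangles $R$ and $S$ placed on the first pair, let $D(R,S)$ be the closure of $RXSX$. Note that $D(R,S)=D(S,R)$. Put
\[ \beta(p,q)=\sigma_1^pX\sigma_1^qX. \]
Since $X$ permutes the three pairs cyclically and preserves the order within each pair, the closure of $\beta(p,q)$ is a knot exactly when $p+q$ is odd. The knots $K_n$ have $p+q=-3$.

\subsection{The pair of bands}

\begin{lemma}\label{lem:pair}
The diagrams $D(e,1)$ and $D(1,e)$ represent the unknot, and $D(e,e)$ represents the two-component unlink.
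\end{lemma}

\begin{proof}
Let $\cu{i}$ create two strands in positions $i,i+1$, and let $\ca{i}$ close off the strands in those positions. Thus $e=\ca1\cu1$. A newly created pair can be pulled along its two parallel strands, which gives the isotopies
\[ \cu1\pi=\cu3,\qquad \cu3c=\cu5,\qquad \cu5c=\cu3 . \]
There is also a planar isotopy $\cu3\ca1=\ca1\cu1$. Now $D(e,S)$ is the closure of the $4$-strand tangle
\[ \cu1\pi c\,S\,\pi c\,\ca1=\cu5S\pi c\,\ca1=S\pi\,\cu5c\,\ca1=S\pi\,\cu3\ca1=S\pi\,\ca1\cu1 . \]
It is therefore the closure of the $2$-strand tangle $\cu1S\pi\ca1$. For $S=1$ this tangle is $\cu3\ca1=e$, whose closure is one trivial circle. Taking $S=e$ adds a split trivial circle.
\end{proof}

Let $b_1$ and $b_2$ be the short bands joining the cap to the cup in the two copies of $e$ in $D(e,e)$. By Lemma \ref{lem:pair} they form an unknotted pair. The associated link $L(p,q)$ is the closure of $\beta(p,q)$. Part (i) of Theorem \ref{thm:family} now follows from Theorem \ref{thm:bands}.

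\subsection{Removing a strand}

\begin{lemma}\label{lem:five}
The closure of $\beta(p,q)$ is the closure of a $5$-braid.
\end{lemma}

\begin{proof}
The braid relations give $\sigma_1\pi=\pi\sigma_3$ and $\sigma_3c=c\sigma_5$, so $\beta(p,q)=X\sigma_5^pX\sigma_5^q$. Put $a=\sigma_3^{-1}\sigma_4\sigma_3$ and $b=\sigma_3^{-1}\sigma_5\sigma_4$. Both commute with $\sigma_1$. Using $\sigma_2^{-1}\sigma_3\sigma_2=\sigma_3\sigma_2\sigma_3^{-1}$, we find
\[ \sigma_2^{-1}X\sigma_2=\sigma_1\sigma_3^{-1}\sigma_4(\sigma_2^{-1}\sigma_3\sigma_2)\sigma_5\sigma_4=a\,\sigma_1\sigma_2\,b . \]
Hence
\begin{align*}
\sigma_2^{-1}\beta(p,q)\sigma_2
&=a\,\sigma_1\sigma_2\,(b\sigma_5^pa)\,\sigma_1\sigma_2\,b\sigma_5^q\\
&=a\,\sigma_1\sigma_2\sigma_1\,(b\sigma_5^pa)\,\sigma_2\,b\sigma_5^q\\
&=a\,\sigma_2\sigma_1\sigma_2\,(b\sigma_5^pa)\,\sigma_2\,b\sigma_5^q .
\end{align*}
The generator $\sigma_1$ occurs once in the last word, so a Markov move removes the first strand.
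\end{proof}

\subsection{The Alexander polynomial}
We write $\doteq$ for equality up to a factor $\pm t^k$.

\begin{proposition}\label{prop:Alex}
Let $p+q$ be odd, and put $\lambda=(-t)^p$ and $\mu=(-t)^q$. Then
\[ \Delta_{L(p,q)}(t)\doteq
\frac{t^{-2}(t^4-2t^3+t^2+2t-1)+\lambda\mu\,t^2(t^4-2t^3-t^2+2t-1)}{1+t}
+(\lambda+\mu)(1-t)^3 . \]
\end{proposition}

\begin{proof}
In the Burau representation on $\Q(t)^6$, the generator $\sigma_i$ acts by
\[ (x_i,x_{i+1})\mapsto\big((1-t)x_i+tx_{i+1},\,x_i\big). \]
Let $\rho$ be the reduced representation, obtained by dividing out the constant vectors. If $\beta\in B_6$ closes to a knot $K$, then by Burau's formula \cite[Theorem 3.11]{BirmanBook}
\begin{equation}\label{eq:Burau}
\det(I-\rho(\beta))\doteq(1+t)(1+t^2+t^4)\,\Delta_K(t).
\end{equation}

Introduce coordinates adapted to the pairs by $x_{2i-1}=m_i+td_i$ and $x_{2i}=m_i-d_i$. Then $\sigma_1$ multiplies $d_1$ by $-t$ and fixes the other five coordinates. The braids $\pi$ and $c$ act by
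\begin{align*}
(x_1,x_2,x_3,x_4)&\mapsto\big(t^2x_3+(1-t^2)m_1,\ x_4,\ t^{-1}x_1+(1-t^{-1})x_4,\ t^{-1}x_2+(1-t^{-1})x_4\big),\\
(x_3,x_4,x_5,x_6)&\mapsto\big(t^2x_5+(1-t^2)m_2,\ t^2x_6+(1-t^2)m_2,\ x_3,\ x_4\big).
\end{align*}
On the quotient, use the coordinates $u=m_1-m_2$, $v=m_2-m_3$, $d_1$, $d_2$, $d_3$. Abbreviate $h=t-1$ and $\Phi=t^2-t+1$. Composing the two maps shows that $X$ acts by
\begin{gather*}
u'=t^{-1}hu+t^2v+t^{-1}hd_2,\qquad v'=-tu-t^2v+thd_2,\\
d_1'=-hu+\Phi d_2,\qquad d_2'=t^2d_3,\qquad d_3'=t^{-1}d_1 .
\end{gather*}

The determinant in \eqref{eq:Burau} is that of the linear system in two vectors $w$ and $\bar w$ which says that $\sigma_1^pX$ sends $w$ to $\bar w$ and that $\sigma_1^qX$ sends $\bar w$ to $w$. Eliminate $d_1,\bar d_1,d_3,\bar d_3$ using their own equations. The pivots are all $1$, so the determinant is unchanged. The equation for $d_2$ becomes
\[ d_2=t^2\bar d_3=t\lambda d_1=t\lambda(-h\bar u+\Phi\bar d_2), \]
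and symmetrically for $\bar d_2$. With $x=t\lambda$, $y=t\mu$ and $G_x=\diag(1,1,x)$, we obtain
\[ \det\big(I-\rho(\beta(p,q))\big)=\det(I-G_xMG_yM),\qquad
M=\begin{pmatrix} t^{-1}h&t^2&t^{-1}h\\ -t&-t^2&th\\ -h&0&\Phi\end{pmatrix}. \]
The matrix $M$ has determinant $t^3$ and cofactor matrix
\[ C=\begin{pmatrix} -t^2\Phi&t^2&-t^2h\\ -t^2\Phi&th&-t^2h\\ th(t^2+1)&-th&t\Phi\end{pmatrix}. \]
The cofactor matrix of $G_x$ is $G'_x=\diag(x,x,1)$. Therefore
\[ \det(I-G_xMG_yM)=1-\tr(G_xMG_yM)+\tr(G'_xCG'_yC)-xy\,t^6, \]
where
\begin{align*}
\tr(G_xMG_yM)&=(t^{-2}h^2-2t^3+t^4)-(x+y)\,t^{-1}h^2+xy\,\Phi^2,\\
\tr(G'_xCG'_yC)&=t^2\Phi^2-(x+y)\,t^5h^2+xy\,(t^4\Phi^2-2t^4\Phi+t^2h^2).
\end{align*}
The coefficients of $1$, $x+y$ and $xy$ in the determinant are, in that order,
\begin{align*}
t^{-2}(t^8-2t^7+2t^6+t^4+2t-1)&=(1+t^2+t^4)\cdot t^{-2}(t^4-2t^3+t^2+2t-1),\\
t^{-1}h^2(1-t^6)&=(1+t^2+t^4)\cdot t^{-1}(1+t)(1-t)^3,\\
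t^8-2t^7-t^4-2t^2+2t-1&=(1+t^2+t^4)\cdot(t^4-2t^3-t^2+2t-1).
\end{align*}
Substituting into \eqref{eq:Burau} gives the formula.
\end{proof}

The first term of the formula depends only on $p+q$. The second records how the twists are divided between the bands, which is the information that Khovanov homology loses.

\begin{proof}[Proof of Theorem \ref{thm:family}]
Part (i) was proved above. For (iii), take $p=n-1$ and $q=-n-2$ in Proposition \ref{prop:Alex}. Then $\lambda\mu=-t^{-3}$, and the first term is
\[ t^{-2}\,\frac{-t^5+3t^4-t^3-t^2+3t-1}{1+t}=-t^2+4t-5+4t^{-1}-t^{-2}=1-z^4 . \]
The second term is
\[ (-1)^n(t-1)^3(t^{n-1}-t^{-n-2})=(-1)^nz^3(t^{n+1/2}-t^{-n-1/2}). \]
The sum is symmetric and takes the value $1$ at $t=1$, so it is the normalized Alexander polynomial. It equals $1$ for $n=0$ and has top degree $n+2$ for $n\ge1$. This shows that the knots are distinct and gives the genus bound.

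In view of Lemma \ref{lem:five}, only primeness remains. The knots are non-trivial: for $n\ge1$ this follows from (iii), and for $n=0$ it follows from (i) and unknot detection \cite{KM}. Each $K_n$ is obtained from the unknot $D(\sigma^p,e)$ by a rational tangle replacement, so its branched double cover is a Dehn surgery on a knot in $S^3$ \cite{Montesinos}. By (iii), $\Delta_{K_n}(-1)=1$, so this cover is a homology sphere. A homology sphere obtained by surgery on a knot in $S^3$ is irreducible \cite{GL}. On the other hand, the branched double cover of a composite knot is reducible, since no non-trivial knot has branched double cover $S^3$ \cite{Waldhausen}. Thus $K_n$ is prime.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:concordance}]
We use standard properties of the Levine--Tristram signature function on the unit circle; see \cite{Conway}. It is additive, and it is locally constant away from the roots of $\Delta_K$. There it is divisible by $4$ exactly when $\Delta_K$ is positive. Topologically concordant knots have the same signature function away from finitely many points.

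Put $t=e^{i\theta}$ and $r=2\sin(\theta/2)$. Theorem \ref{thm:family}(iii) becomes
\[ \Delta_{K_n}(e^{i\theta})=1-r^4+2(-1)^nr^3\sin\big((n+\tfrac12)\theta\big). \]
For $\pi/3\le\theta\le\pi$ we have $1\le r\le2$, and so $|1-r^4|<2r^3$. The polynomial therefore alternates in sign at the points
\[ \theta=\frac{(2k+1)\pi}{2n+1},\qquad \frac{n-1}{3}\le k\le n . \]
It follows that the signature function of $K_n$ has at least $n-\lceil (n-1)/3\rceil=\lfloor(2n+1)/3\rfloor$ jumps on the open upper semicircle. A concordant knot has the same jumps. Its Alexander polynomial vanishes at these points and at their conjugates, which gives the genus bound.

Since the number of jumps is unbounded, we can choose a subsequence in which each signature function jumps at a point where none of the earlier ones does. In a non-trivial linear combination of these knots, the jump belonging to the last knot that appears cannot cancel. The subsequence is therefore linearly independent.
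\end{proof}

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}

The proof uses a redundancy among the polynomial invariants of braids on few strands, of the kind observed by Jones \cite{Jones}. Normalize the HOMFLY polynomial by $v^{-1}P_{+}-vP_{-}=zP_0$, with value $1$ on the unknot. For a knot, $P_K\in\Z[v^{\pm2},z^2]$.

Let $K$ be the closure of a $4$-braid with exponent sum $w$. Rasmussen's invariant satisfies $s(K)\ge w-3$ \cite{Plamenevskaya,Shumakovitch}. Applying this also to the mirror gives $|w-s(K)|\le3$. The integers $s(K)\pm1$ are quantum gradings in which unreduced rational Khovanov homology is non-zero \cite{Rasmussen}. Any of our versions of $\Kh(K)$ bounds those gradings, by the universal coefficient theorem and the exact sequence relating the reduced and unreduced theories. So $\Kh(K)$ leaves finitely many possibilities for $w$.

It now suffices to show that $w$ and $V_K$ determine $P_K$. The integer $w$ is odd. By the Morton--Franks--Williams inequality \cite{Morton,FW}, the exponents of $v$ in $P_K$ lie between $w-3$ and $w+3$. Hence $v^{3-w}P_K$ is a polynomial in $v^2$ of degree at most three. With $z^2=t-2+t^{-1}$, the values of $P_K$ at
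\[ v^2=t^2,\quad t^{-2},\quad t,\quad t^{-1} \]
are $V_K(t)$, $V_K(t^{-1})$, $1$ and $1$. A cubic over $\Q(t)$ is determined by its values at four distinct points, so $P_K$ is determined. Setting $v=1$ gives $\Delta_K$.

The last assertion of the theorem follows because the $K_n$ have the same Khovanov homology and pairwise distinct Alexander polynomials. \qed

\section{Remaining questions}\label{sec:questions}

\subsection{Four strands and the HOMFLY polynomial}
One case of the Braid Index Question is not covered by Proposition \ref{prop:Stoimenow} and Theorem \ref{thm:family}.

\begin{question}
Are there infinitely many knots of braid index $4$ with the same Khovanov homology?
\end{question}

By Theorem \ref{thm:four}, infinitely many members of such a family would also share a HOMFLY polynomial. We do not know whether that can happen on any fixed number of strands.

\begin{question}
Are there infinitely many knots of bounded braid index with the same HOMFLY polynomial?
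\end{question}

Our argument does not apply here. For parallel strands, the resolution that cuts a band is the unoriented one, and it does not appear in the HOMFLY skein relation.

\subsection{Volume}
The exteriors of the $K_n$ are Dehn fillings of two fixed link exteriors, one for each parity of $n$. Their simplicial volumes are therefore bounded, as are those of Kanenobu's knots.

\begin{question}
Can hyperbolic knots of arbitrarily large volume have the same Khovanov homology?
\end{question}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. 9 (2005).

\bibitem{BirmanBook} J. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton University Press, 1974.

\bibitem{Birman} J. Birman, \emph{On the Jones polynomial of closed $3$-braids}, Invent. Math. 81 (1985).

\bibitem{BM} J. Birman and W. Menasco, \emph{Studying links via closed braids}, I and VI, Pacific J. Math. 154 and 156 (1992).

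\bibitem{Brakes} W. R. Brakes, \emph{Manifolds with multiple knot-surgery descriptions}, Math. Proc. Cambridge Philos. Soc. 87 (1980).

\bibitem{Conway} A. Conway, \emph{The Levine--Tristram signature: a survey}, 2019--20 MATRIX Annals, Springer, 2021.

\bibitem{EKT} S. Eliahou, L. Kauffman and M. Thistlethwaite, \emph{Infinite families of links with trivial Jones polynomial}, Topology 42 (2003).

\bibitem{FW} J. Franks and R. Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. 303 (1987).

\bibitem{GM} R. Gompf and K. Miyazaki, \emph{Some well-disguised ribbon knots}, Topology Appl. 64 (1995).

\bibitem{GL} C. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem{GW} J. Greene and L. Watson, \emph{Turaev torsion, definite $4$-manifolds, and quasi-alternating knots}, Bull. Lond. Math. Soc. 45 (2013).

\bibitem{HW} M. Hedden and L. Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. 24 (2018).

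\bibitem{Ito} T. Ito, \emph{A quantitative Birman--Menasco finiteness theorem and its application to crossing number}, J. Topol. 15 (2022).

\bibitem{Jones} V. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987).

\bibitem{Kanenobu} T. Kanenobu, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986).

\bibitem{Khovanov} M. Khovanov, \emph{A categorification of the Jones polynomial}, Duke Math. J. 101 (2000).

\bibitem{KhFrob} M. Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. 190 (2006).

\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an unknot-detector}, Publ. Math. IH\'ES 113 (2011).

\bibitem{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005).

\bibitem{Lobb} A. Lobb, \emph{The Kanenobu knots and Khovanov--Rozansky homology}, Proc. Amer. Math. Soc. 142 (2014).

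\bibitem{MTV} M. Mackaay, P. Turner and P. Vaz, \emph{A remark on Rasmussen's invariant of knots}, J. Knot Theory Ramifications 16 (2007).

\bibitem{MP} A. N. Miller and L. Piccirillo, \emph{Knot traces and concordance}, J. Topol. 11 (2018).

\bibitem{Montesinos} J. Montesinos, \emph{Surgery on links and double branched covers of $S^3$}, in Knots, groups, and $3$-manifolds, Ann. of Math. Studies 84, 1975.

\bibitem{Morton} H. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem{Plamenevskaya} O. Plamenevskaya, \emph{Transverse knots and Khovanov homology}, Math. Res. Lett. 13 (2006).

\bibitem{Rasmussen} J. Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. 182 (2010).

\bibitem{Scharlemann} M. Scharlemann, \emph{Smooth spheres in $\mathbb{R}^4$ with four critical points are standard}, Invent. Math. 79 (1985).

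\bibitem{Shumakovitch} A. Shumakovitch, \emph{Rasmussen invariant, slice-Bennequin inequality, and sliceness of knots}, J. Knot Theory Ramifications 16 (2007).

\bibitem{Stoimenow} A. Stoimenow, \emph{Properties of closed $3$-braids and braid representations of links}, SpringerBriefs in Mathematics, 2017.

\bibitem{Traczyk} P. Traczyk, \emph{$3$-braids with proportional Kauffman brackets}, Kobe J. Math. 15 (1998).

\bibitem{Turner} P. Turner, \emph{Calculating Bar-Natan's characteristic two Khovanov homology}, J. Knot Theory Ramifications 15 (2006).

\bibitem{Waldhausen} F. Waldhausen, \emph{\"Uber Involutionen der $3$-Sph\"are}, Topology 8 (1969).

\bibitem{Watson} L. Watson, \emph{Knots with identical Khovanov homology}, Algebr. Geom. Topol. 7 (2007).

\end{thebibliography}

\end{document}
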